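\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\def\defn#1{{\bfseries\itshape #1}}

\begin{document}
\title{Braids of the $N$-body problem by cabling:\\ a proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\small\textbf{Abstract.} We give a short proof of the theorem of Fontaine and Garc\'{\i}a-Azpeitia on the solutions of the $(n+1)$-body problem in which one body of a non-degenerate central configuration is replaced by a tight binary. One application of the contraction principle solves Newton's equations up to a constant force, and invariance under time translations and rotations shows that this force is zero. The argument treats all the exponents and dimensions of the original theorem at once, and uses neither a reduced functional nor critical point theory. It also gives a solution for every phase and improves the error from $\mathcal O(\eps)$ to $\mathcal O(\eps^2)$.
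\end{minipage}
\end{center}

\section{Introduction}

A periodic motion of $N$ bodies in the plane traces a braid in space-time. Moore \cite{Moore} based a numerical search for periodic orbits on this fact and found the figure-eight choreography, whose existence was later proved in \cite{ChMo}. He also considered \defn{cabling}, which replaces one strand of a braid by strands twisted around each other. In the simplest case this means replacing a body by a tight binary. Fontaine and Garc\'{\i}a-Azpeitia \cite{FG} constructed solutions by cabling a body in a central configuration. The aim of this paper is to give a short and self-contained proof of their theorem.

We consider $N=n+1\geq3$ bodies in $E=\R^{2d}$ subject to
\begin{equation}\label{NBP}
m_\ell\ddot q_\ell=-\sum_{j\neq\ell}m_\ell m_j\frac{q_\ell-q_j}{|q_\ell-q_j|^{\alpha+1}},\qquad \ell=0,\dots,n,
\end{equation}
where $\alpha\geq1$. Gravitation corresponds to $\alpha=2$ and steady vortex filaments to $\alpha=1$. The binary consists of the bodies $0$ and $1$, with masses normalised by $m_0+m_1=1$. Let $\J$ be the standard complex structure of $E$, let $a_0$ be a unit vector, and let $a=(a_1,\dots,a_n)$ be a non-degenerate central configuration for the masses $1,m_2,\dots,m_n$.

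The \textbf{main result} (Theorem \ref{main}) provides, for every small $\eps>0$ and every phase $\vartheta$, a solution
\begin{equation}\label{ansatz}
\begin{aligned}
q_0(t)&=e^{t\J}u_1(\nu t)-m_1\eps\, e^{\omega t\J}u_0(\nu t),\\
q_1(t)&=e^{t\J}u_1(\nu t)+m_0\eps\, e^{\omega t\J}u_0(\nu t),\\
q_\ell(t)&=e^{t\J}u_\ell(\nu t),\qquad \ell=2,\dots,n,
\end{aligned}
\end{equation}
where $u_0=a_0+\mathcal O(\eps^2)$ and $u_\ell=e^{\vartheta\J}a_\ell+\mathcal O(\eps^2)$ are $2\pi$-periodic, and
\begin{equation}\label{freq}
\omega=\pm\eps^{-(\alpha+1)/2},\qquad \nu=\omega-1 .
\end{equation}
The two signs give the prograde and the retrograde binary. As in \cite{FG}, a discrete symmetry of $a$ is assumed when $\alpha=2$ or $d\geq2$. The result contains Theorems 5.1 and 5.3 of \cite{FG}, which give two solutions in the plane and one in higher dimension, with error $\mathcal O(\eps)$. For $d=1$ and rational $\omega$ the solutions are periodic and realise cabled braids (Corollary \ref{braids}).

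Orbits of this kind originate in the lunar theory of Hill \cite{Hill}. In the planar gravitational problem they were obtained for three bodies by Moulton \cite{Moulton} and Siegel \cite{Siegel}, for four bodies by Crandall \cite{Crandall}, and for any number of bodies by Meyer \cite{Meyer}, who used symplectic scaling and the implicit function theorem. The proof in \cite{FG}, which also covers the other exponents and dimensions, makes three successive Lyapunov--Schmidt reductions, the last one in Palais slice coordinates. It carries uniform estimates through each of them and concludes with the equivariant Lyusternik--Schnirelmann category. The sequel \cite{FG2} applies the same scheme to several clusters.

Our method rests on two observations. First, the large frequency $\nu$ only makes the linearised equations easier to invert, so no limit problem at $\eps=0$ has to be constructed. Second, the Euler functional retains the invariance of \eqref{NBP} under time translations, although in the variables $u_j$ its integrand depends explicitly on time. This invariance is not used in \cite{FG}. Together with the rotations it accounts for the whole kernel of the linearised equations, so there is no reduced problem left to solve.

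The coordinates, the discrete symmetries and the computation of the Kepler resonances are taken from \cite{FG}, but we reprove everything that we use. Adding to an operator the projection on its kernel is a device of E.~Schmidt. Adding terms to a conservative system, and then showing with the first integrals that they vanish, is also classical; see \cite{MFGDV} for a general account. It is well known that time translations and rotations sweep a relative periodic orbit into a two-torus; see for instance \cite{Ku}. Our contribution is to show that these devices reduce the whole theorem to one linear estimate.

In section 2 we write the equations and describe their symmetries. Section 3 contains the linear estimate, and in section 4 we solve the equations. In section 5 we state and deduce the main theorem. We end with some complements, among them the planar gravitational case without symmetry.

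\section{Problem setting}

Let $J$ be the rotation of $\R^2$ by $\pi/2$ and $\J=J\oplus\dots\oplus J$. We write $U(d)$ for the group of linear isometries of $E$ that commute with $\J$, and $\mathfrak u(d)$ for its Lie algebra. Endomorphisms of $E$ act diagonally on configurations. We fix a unit vector $a_0$ in the plane $\Pi=\R^2\times\{0\}\subset E$.

Set $M_0=m_0m_1$, $M_1=1$ and $M_\ell=m_\ell$ for $\ell\geq2$. Points of $E^N$ are written $x=(u_0,u)$ with $u=(u_1,\dots,u_n)$. The spaces $E^N$ and $E^n$ carry the mass inner product $\langle x,y\rangle=\sum_jM_j\,x_j\cdot y_j$, with norm $|\cdot|$. Let $\phi$ satisfy $\phi'(r)=-r^{-\alpha}$, and put
\[
U(u)=\sum_{1\leq j<\ell\leq n}M_jM_\ell\,\phi(|u_j-u_\ell|),\qquad V(u)=\tfrac12|u|^2+U(u).
\]
A \defn{central configuration} is a collision-free critical point $a$ of $V$. We fix one and set $x_a=(a_0,a)$. Loops are $2\pi$-periodic, $\bar x$ is the mean of a loop $x$, and $C,c$ denote positive constants independent of $\eps$.

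\subsection{The Euler functional}

In the Jacobi coordinates $Q_0=q_1-q_0$, $Q_1=m_0q_0+m_1q_1$ and $Q_\ell=q_\ell$ for $\ell\ge2$, the Lagrangian of \eqref{NBP} is
\[
\tfrac12\sum_{j=0}^nM_j|\dot Q_j|^2+M_0\phi(|Q_0|)+U(Q)+h(Q_0,Q),
\]
where $Q=(Q_1,\dots,Q_n)$ and
\[
h(w,u)=\sum_{\ell=2}^nM_\ell\Big(m_0\phi(|u_1-m_1w-u_\ell|)+m_1\phi(|u_1+m_0w-u_\ell|)-\phi(|u_1-u_\ell|)\Big).
\]
Formula \eqref{ansatz} says that $Q_0=\eps e^{\omega t\J}u_0(s)$ and $Q=e^{t\J}u(s)$ with $s=\nu t$. Put $\nu_0=\nu/\omega$ and $\kappa=\eps^2\omega^2=\eps^{1-\alpha}$. For $\eps\leq1$ we have $\kappa\geq1$, and as $\eps\to0$ we have $\nu_0\to1$ and $|\nu|\to\infty$. Since $\phi(\eps r)-\kappa\phi(r)$ is constant and $h$ is invariant under isometries, the substitution gives, up to a constant, the integrand of the \defn{Euler functional}
\begin{align*}
\A(x)&=\A_0(x)+\int_0^{2\pi}h(\eps e^{s\J}u_0,u)\,ds,\\
\A_0(x)&=\int_0^{2\pi}\kappa M_0\Big(\tfrac12|\nu_0u_0'+\J u_0|^2+\phi(|u_0|)\Big)+\tfrac12|\nu u'+\J u|^2+U(u)\,ds .
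\end{align*}
The substitution is linear and invertible at each time, so the Euler--Lagrange equations of $\A$ are equivalent to \eqref{NBP}.

Let $\langle\cdot,\cdot\rangle_\kappa$ be the mass inner product with $M_0$ replaced by $\kappa M_0$. For a collision-free loop $x\in H^2$ and any loop $\xi\in H^1$, an integration by parts gives
\begin{equation}\label{grad}
d\A(x)\xi=\int_0^{2\pi}\langle F(x),\xi\rangle_\kappa\,ds,\qquad F(x)=-D^2x''-2D\J x'+f(x)+G_\eps(s,x).
\end{equation}
Here $D(u_0,u)=(\nu_0u_0,\nu u)$, the term $G_\eps$ is the gradient of $h(\eps e^{s\J}u_0,u)$ with respect to $\langle\cdot,\cdot\rangle_\kappa$, and
\[
f(x)=\big(u_0-|u_0|^{-\alpha-1}u_0,\ \nabla V(u)\big).
\]
We have to solve $F(x)=0$. The map $f$ does not depend on $\eps$ and vanishes at $x_a$, where its derivative is the self-adjoint operator
\[
B=(\alpha+1)a_0a_0^t\oplus\nabla^2V(a).
\]
Accordingly we write $F(x_a+y)=Ly+\N(y)$ with
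\[
L=-D^2\partial_s^2-2D\J\partial_s+B,\qquad \N(y)=f(x_a+y)-By+G_\eps(s,x_a+y).
\]

\begin{lemma}\label{nonlinear}
Let $\eps$ and $\rho$ be small. If $\|y\|_\infty,\|\tilde y\|_\infty\leq\rho$, then the motion \eqref{ansatz} associated with $x_a+y$ has no collisions and, with $C$ independent of $\eps$ and $\rho$,
\[
\|\N(0)\|_\infty\leq C\eps^2,\qquad \|\N(y)-\N(\tilde y)\|_\infty\leq C(\rho+\eps^2)\|y-\tilde y\|_\infty .
\]
\end{lemma}

\begin{proof}
The first claim holds because $a_0\neq0$ and the $a_\ell$, $\ell\geq1$, are distinct. Both $h$ and $\partial_wh$ vanish at $w=0$. By Taylor's formula
\begin{equation}\label{taylor}
h(\eps w,u)=\eps^2\tilde h(\eps,w,u),
\end{equation}
where $\tilde h$ is smooth for $|w|\leq2$ and $(\eps,u)$ near $(0,a)$. As $\kappa\geq1$, it follows that $G_\eps$ and $\partial_xG_\eps$ are $\mathcal O(\eps^2)$ near $x_a$, uniformly in $s$. Moreover $df(x_a+y)-B=\mathcal O(|y|)$. The mean value inequality gives the result.
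\end{proof}

\subsection{Discrete and continuous symmetries}

Both $\A_0$ and $\A$ are invariant under $U(d)$ and under the permutations of $u_2,\dots,u_n$ that preserve the masses. They are also invariant under the \defn{time translations}
\begin{equation}\label{T}
T_\tau x(s)=\big(e^{\tau\J}u_0(s+\tau),\,u(s+\tau)\big),\qquad\tau\in\R,
\end{equation}
because $T_\tau$ replaces the argument $(\eps e^{s\J}u_0(s),u(s))$ of $h$ by its value at $s+\tau$.

The three cases of \cite{FG} are the following. To each we attach a symmetry $\gamma$ composed of the ones just listed.
\begin{description}
\item[(C1)] $d=1$ and $\alpha\neq2$. Here $\gamma$ is the identity and $\theta=0$.
\item[(C2)] $d=1$ and $\alpha=2$. There are an angle $\theta=2\pi/m$, with $m\geq2$ an integer, and a permutation $\sigma$ with $\sigma(1)=1$ and $\sigma^m=\mathrm{id}$, such that $M_{\sigma(\ell)}=M_\ell$ and $a_{\sigma(\ell)}=e^{\theta J}a_\ell$ for $\ell=1,\dots,n$. Here
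\[
\gamma x(s)=\big(u_0,\,e^{-\theta J}u_{\sigma(1)},\dots,e^{-\theta J}u_{\sigma(n)}\big)(s+\theta).
\]
\item[(C3)] $d\geq2$ and $a_1,\dots,a_n\in\Pi^\perp$. Let $\mathcal R\in U(d)$ be $-I$ on $\Pi$ and $I$ on $\Pi^\perp$. Here $\theta=\pi$ and
\[
\gamma x(s)=\mathcal RT_\pi x(s)=(-\mathcal Ru_0,\,\mathcal Ru)(s+\pi).
\]
\end{description}
In every case $\gamma x(s)=Sx(s+\theta)$, where $S=S_0\oplus S'$ is an isometry of $E\oplus E^n$ that fixes $x_a$. Let $X$ and $Y$ be the spaces of loops fixed by $\gamma$ in $H^2$ and in $L^2$, respectively. We scale the norm of $X$ so that $\|y\|_\infty\leq\|y\|_X$.

Since $\gamma$ preserves $\A$, $\A_0$ and the pairing in \eqref{grad}, it commutes with the gradients of $\A$ and $\A_0$. The operator $L$ is the linearisation of the latter at $x_a=\gamma x_a$. Hence $L$ and $\N$ commute with $\gamma$ and send loops of $X$ to $Y$.

\begin{definition}\label{nd}
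The central configuration $a$ is \defn{non-degenerate} if every $v\in\ker\nabla^2V(a)$ with $S'v=v$ has the form $v=Aa$ with $A\in\mathfrak u(d)$.
\end{definition}

In \cite{FG} this is required of all $v\in\ker\nabla^2V(a)$, which for $d=1$ means that the kernel is one-dimensional. Our condition is therefore implied by theirs. In sections 3 and 4 we assume that $a$ is non-degenerate and that one of \textbf{(C1)}--\textbf{(C3)} holds.

\section{The linear estimate}

Let $Z=\{z\in E^N: Sz=z,\ Bz=0\}$, regarded as a space of constant loops in $X$. If $z\in Z$, then $z_0\in\Pi$ because $S_0z_0=z_0$, and $z_0\perp a_0$ because $Bz=0$. By non-degeneracy every $z\in Z$ thus has the form
\begin{equation}\label{kernel}
z=(\lambda\J a_0,\,Aa),\qquad\lambda\in\R,\quad A\in\mathfrak u(d).
\end{equation}
Let $Py$ be the orthogonal projection of the mean $\bar y$ on $Z$.

\begin{lemma}\label{linear}
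For small $\eps$ the operator $L+P:X\to Y$ is invertible and $\|(L+P)^{-1}\|\leq C$.
\end{lemma}

\begin{proof}
A loop $\sum\hat y_ke^{iks}$ is fixed by $\gamma$ if and only if each $\hat y_k$ lies in
\[
W_k=\{v\in E^N\otimes\mathbb C: e^{ik\theta}Sv=v\},
\]
and $L+P$ acts on each $W_k$ separately. On $W_0$ it acts as $B+P$. This map is independent of $\eps$, and it is invertible because $B$ is self-adjoint and $P$ projects on its kernel. For $k\neq0$ it acts as the Hermitian operator $L_k=K(k\nu_0)\oplus L_k'$, where
\[
K(\mu)=\mu^2-2i\mu\J+(\alpha+1)a_0a_0^t,\qquad L'_k=k^2\nu^2-2ik\nu\J+\nabla^2V(a).
\]
By Parseval's identity it suffices to prove that $|L_kv|\geq ck^2|v|$ on $W_k$.

When $|\nu|$ is large, $L_k'\geq k^2(\nu^2-2|\nu|-\|B\|)\geq k^2$ for all $k\neq0$. Next, $K(\mu)\geq\mu^2-2|\mu|\geq\mu^2/5$ for $|\mu|\geq5/2$. Hence $K(k\nu_0)\geq k^2/8$ for all $|k|\geq3$ once $\nu_0\geq5/6$.

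There remain the blocks $K(k\nu_0)$ with $k=\pm1,\pm2$. Since $\nu_0\to1$, it is enough that $K(k)$ be injective on the components $v_0$ of the vectors $v\in W_k$. The operator $K(\mu)$ preserves the complexifications of $\Pi$ and $\Pi^\perp$. On $\Pi^\perp$ its eigenvalues are $\mu(\mu\pm2)$. On $\Pi$, in the basis $a_0,\J a_0$, its determinant is
\begin{equation}\label{det}
\det\begin{pmatrix}\mu^2+\alpha+1&2i\mu\\-2i\mu&\mu^2\end{pmatrix}=\mu^2(\mu^2+\alpha-3).
\end{equation}
So there are only two resonances: $k=\pm1$ on $\Pi$ when $\alpha=2$, and $k=\pm2$ on $\Pi^\perp$. In case \textbf{(C1)} neither is present. In case \textbf{(C2)} we have $\Pi^\perp=0$, and the condition $e^{ik\theta}v_0=v_0$ gives $v_0=0$ for $k=\pm1$. In case \textbf{(C3)} the condition $(-1)^{k+1}\mathcal Rv_0=v_0$ places $v_0$ in $\Pi^\perp$ for $k=\pm1$ and in $\Pi$ for $k=\pm2$. Thus both resonances are avoided.
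\end{proof}

\section{Critical points of the Euler functional}

We first solve the equations up to a constant force in $Z$.

\begin{proposition}\label{contraction}
There is $\rho>0$ such that, for every small $\eps$, the equation
\begin{equation}\label{modified}
F(x_a+y)=-Py
\end{equation}
has exactly one solution $y\in X$ with $\|y\|_\infty\leq\rho$. It satisfies $\|y\|_X\leq C\eps^2$.
\end{proposition}

\begin{proof}
The equation reads $y=\Phi(y)$, where $\Phi=-(L+P)^{-1}\N$. By Lemmas \ref{nonlinear} and \ref{linear}, on the closed set $\{y\in X:\|y\|_\infty\leq\rho\}$ we have
\[
\|\Phi(0)\|_X\leq C\eps^2,\qquad\|\Phi(y)-\Phi(\tilde y)\|_X\leq C(\rho+\eps^2)\|y-\tilde y\|_\infty .
\]
Fix a small $\rho$ with $C\rho\leq1/4$, and take $\eps$ so small that $C\eps^2\leq\min(1/4,\rho/2)$. Then $\Phi$ maps this set into itself and contracts the norm of $X$ by the factor $1/2$. Its unique fixed point satisfies $\|y\|_X\leq2\|\Phi(0)\|_X$.
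\end{proof}

The continuous symmetries now show that the force is zero. The two identities below are those behind the conservation of energy and of angular momentum.

\begin{proposition}\label{noether}
Let $y\in X$ solve \eqref{modified} with $\|y\|_X\leq C\eps^2$. If $\eps$ is small, then $x=x_a+y$ satisfies $F(x)=0$.
\end{proposition}

\begin{proof}
By \eqref{kernel}, $F(x)$ is a constant loop $(\lambda\J a_0,Aa)$. Using a fixed right inverse of the linear map $A\mapsto Aa$ on its image, we may choose $A$ with $\|A\|\leq C|Aa|$.

Since $x\in H^2$, the curve $\tau\mapsto T_\tau x$ is differentiable in $H^1$, with velocity $(\J u_0,0)+x'$ at $\tau=0$. The functional $\A$ is constant along it. As $F(x)$ is constant and $x'$ has mean zero, \eqref{grad} gives
\[
0=\int_0^{2\pi}\big\langle F(x),(\J u_0,0)+x'\big\rangle_\kappa\,ds=2\pi\kappa M_0\,\lambda\;a_0\cdot\bar u_0 .
\]
Since $a_0\cdot\bar u_0=1+\mathcal O(\eps^2)$, we get $\lambda=0$.

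The functional $\A$ is also constant along $\tau\mapsto e^{\tau A}x$. Therefore
\[
0=\frac1{2\pi}\int_0^{2\pi}\langle F(x),Ax\rangle_\kappa\,ds=\langle Aa,A\bar u\rangle\geq|Aa|^2-|Aa|\,\|A\|\,|\bar u-a|\geq(1-C\eps^2)|Aa|^2,
\]
and $Aa=0$.
\end{proof}

\section{Solutions of the $N$-body problem}

\subsection{Solutions in the cases (C1)--(C3)}

\begin{theorem}\label{main}
Let $a$ be a non-degenerate central configuration satisfying one of \textbf{(C1)}--\textbf{(C3)}. There are $\eps_0,C>0$ with the following property. For every $\eps\in(0,\eps_0)$, either sign in \eqref{freq} and every $\vartheta\in\R/2\pi\Z$, the equations \eqref{NBP} have a collision-free solution of the form \eqref{ansatz}, with centre of mass at the origin, where the $u_j$ are smooth, $2\pi$-periodic and
\[
\|u_0-a_0\|_{H^2}+\|u-e^{\vartheta\J}a\|_{H^2}\leq C\eps^2 .
\]
Moreover:
\begin{enumerate}
\item[(i)] Different phases give different solutions, and for $d=1$ no two of them are related by a rotation. In particular there are at least two solutions.
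\item[(ii)] In case \textbf{(C2)}, $u_0$ is $2\pi/m$-periodic and $u_\ell(s)=e^{-\theta J}u_{\sigma(\ell)}(s+\theta)$ for $\ell=1,\dots,n$.
\item[(iii)] In case \textbf{(C3)}, $u_0(s)=-\mathcal Ru_0(s+\pi)$ and $u_\ell(s)=\mathcal Ru_\ell(s+\pi)$ for $\ell=1,\dots,n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{contraction} and \ref{noether} give a collision-free loop $x=(u_0,u)\in X$ with $F(x)=0$ and $\|x-x_a\|_X\leq C\eps^2$. It is smooth because it solves a smooth differential equation. The symmetry $e^{\vartheta\J}T_{-\vartheta}$ of $\A$ commutes with $\gamma$, so
\[
x^\vartheta(s)=\big(u_0(s-\vartheta),\,e^{\vartheta\J}u(s-\vartheta)\big)
\]
is again a zero of $F$ in $X$, and it obeys the stated estimate. Assertions (ii) and (iii) are the identity $\gamma x^\vartheta=x^\vartheta$.

The mean of $x^\vartheta$ is $(\bar u_0,e^{\vartheta\J}\bar u)$, with $\bar u_0\neq0$ and $\bar u\neq0$. It determines $\vartheta$, and for $d=1$ the only rotation that fixes $\bar u_0$ is the identity. This proves (i).

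Finally, the centre of mass is an affine function of $t$ and is bounded, so it is constant. By \eqref{ansatz} it is multiplied by $e^{2\pi\J/\nu}$ when $t$ increases by $2\pi/\nu$. Since $|\nu|>1$, it is zero.
\end{proof}

In \cite[Theorem 5.1]{FG} the period of $u_0$ in case \textbf{(C2)} is printed as $2\pi/n$. The symmetry imposed there is the one used here, and it gives $2\pi/m$.

The solutions depend on time only through the angles $t$ and $\nu t$. They are therefore quasi-periodic, and periodic when $\omega$ is rational.

\begin{corollary}[Braid solutions]\label{braids}
In the setting of Theorem \ref{main}, let $d=1$ and fix an integer $r\geq1$. For every sufficiently large integer $p$, take $\eps=(p/r)^{-2/(\alpha+1)}$, so that $\omega=\pm p/r$. Then the solutions are $2\pi r$-periodic. Each is $\mathcal O(\eps^2)$-close to the motion obtained by putting $(u_0,u)\equiv(a_0,e^{\vartheta J}a)$ in \eqref{ansatz}, and has the same braid type. In that motion the central configuration makes $r$ turns per period while the binary makes $\pm p$ turns.
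\end{corollary}

\begin{proof}
Periodicity holds because $r\omega$ and $r\nu$ are integers. By Lemma \ref{nonlinear} the segment from $x$ to $x_a$ consists of collision-free loops. So does its image under $e^{\vartheta J}T_{-\vartheta}$, which is the required isotopy.
\end{proof}

\subsection{Complements}

The proof of the theorem of \cite{FG} is now complete. We record three further consequences of the argument.

\begin{remark}[Counting solutions]
Planar solutions are counted in \cite{FG} modulo rotations, as in (i). Modulo rotations and time translations there is locally only one for each $\eps$ and each sign. Indeed, let $d=1$ and let $\tilde x\in X$ be a zero of $F$ within $\rho/3$, in the uniform norm, of a point $(e^{\beta J}a_0,e^{\vartheta J}a)$. Rotations and the maps $T_\tau$ turn the two components of the mean of $\tilde x$ independently. Use them to bring this mean as close to $x_a$ as possible. Then $\|\tilde x-x_a\|_\infty\leq\rho$, and the mean of $\tilde x-x_a$ is orthogonal to $(Ja_0,0)$ and $(0,Ja)$. So $P(\tilde x-x_a)=0$, and $\tilde x=x$ by Proposition \ref{contraction}.
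\end{remark}

\begin{remark}[Maxwell configuration]
Let $a_1=0$ be the centre of a regular polygon of $m=n-1\geq2$ equal masses, permuted cyclically by $\sigma$. The vectors fixed by $S'$ are spanned by $a$ and $Ja$. Homogeneity and rotation invariance give $\nabla^2V(a)a=(\alpha+1)a$ and $\nabla^2V(a)Ja=0$. Hence Definition \ref{nd} holds for every ratio of the masses.
\end{remark}

In the planar gravitational problem the discrete symmetry can be dropped. Solutions in this setting go back to Meyer \cite{Meyer}; we show how the same contraction produces them.

\begin{proposition}
Let $d=1$ and $\alpha=2$, and suppose that $\ker\nabla^2V(a)$ is one-dimensional. Then Theorem \ref{main}, apart from (ii) and (iii), and Corollary \ref{braids} hold with no symmetry assumption on $a$.
\end{proposition}

\begin{proof}
Take $\gamma$ to be the identity. The proof of Lemma \ref{linear} fails only for the blocks $K(\pm\nu_0)$. By \eqref{det} their determinant is $\nu_0^2(\nu_0^2-1)$, which has modulus at least $\eps^{3/2}$ for small $\eps$ because $\nu_0=1-1/\omega$. So $L+P$ is invertible. Its inverse is bounded by $C\eps^{-3/2}$ on the modes $k=\pm1$ of the component $u_0$, and by $C$ on all the others.

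By \eqref{taylor}, the $u_0$-component of $\N(0)$ is $\eps^3M_0^{-1}e^{-sJ}\nabla_w\tilde h(\eps,e^{sJ}a_0,a)$. Since $\tilde h(0,w,a)$ is a quadratic form in $w$, this is a $\pi$-periodic function plus $\mathcal O(\eps^4)$. Its modes $k=\pm1$ are thus $\mathcal O(\eps^4)$, and we still have $\|\Phi(0)\|_X\leq C_1\eps^2$ for some constant $C_1$.

Now take $\rho=2C_1\eps^2$ in the proof of Proposition \ref{contraction}. By Lemma \ref{nonlinear} the Lipschitz constant of $\Phi$ is at most $C\eps^{-3/2}(\rho+\eps^2)=\mathcal O(\eps^{1/2})$. For small $\eps$ we again obtain a solution of \eqref{modified} with $\|y\|_X\leq2C_1\eps^2$, and the rest of the argument is unchanged.
\end{proof}

\end{document}
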